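# Exact Elimination of the Electron-Phonon Interaction in the Ring Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous unitary transformation of Lenz and Wegner removes the electron-phonon coupling even between degenerate states. It leaves a logarithmically divergent electron-electron interaction, and its solution ignores the feedback of this interaction on the flow. We keep the feedback to all orders in the ring approximation and construct a flow which is solvable in closed form at every coupling for which the lattice is stable. The coupling is removed completely and the interaction within a Cooper pair is attractive. For a phonon inside the particle-hole continuum the induced interaction is bounded, also at resonance. At weak coupling its resonance has the width of the phonon damping, and no transformation within the ring approximation can make it parametrically wider.

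## 1 Introduction

The theory of superconductivity [1] starts from an attraction between electrons, which Fröhlich [2] derived by transforming away their coupling to the phonons. His interaction has a pole where the energy transferred to an electron equals the phonon energy. Lenz and Wegner [3] replaced the single transformation by Wegner's flow equations [4]. They found a less singular interaction which is attractive for Cooper pairs, and they showed that the resonant couplings disappear as well.

Two difficulties remained. At resonance the interaction still diverges, logarithmically in the flow parameter. Moreover, the flow was solved without the terms by which the induced interaction acts back on the coupling. These terms are not small near the resonance. To our knowledge, later work has not removed either difficulty while eliminating the coupling completely.

Here we keep all ring terms of this feedback and use a different generator of the same operator form. Let $\omega$ and $\Omega$ be the bare and renormalized phonon energies at a given wave vector, and $M$ the coupling. We obtain the following.

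(i) The coupling is eliminated exactly for every stable lattice. The induced interaction is given in closed form by Eqs. (20) and (21).

(ii) For a Cooper pair with energy transfer $x$ the interaction is $-\omega M^2\theta^2/(\Omega+|x|)^2$. The factor $\theta\ge1$ is explicit and tends to one at weak coupling.

(iii) In the degenerate case the interaction is bounded. At the former singularity it tends to $\omega M^2/4\Omega^2\pm1/4\nu$, where $\nu$ is the density of particle-hole states at $\Omega$.

(iv) At weak coupling the width of the remaining resonance is optimal up to a constant factor.

The ring approximation is the only truncation. It keeps more terms than the solution in [3], but it is a truncation, and all statements refer to it.

Section 2 recalls the earlier results and Section 3 solves the flow. Section 4 compares the outcome with perturbation theory. Section 5 treats the thermodynamic limit and the late stage of the flow. Section 6 derives the bounds for the degenerate case, and Section 7 concludes.

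## 2 The Lenz-Wegner Transformation

The model is

$$H=\sum_q\omega_q a_q^\dagger a_q+\sum_k\varepsilon_k c_k^\dagger c_k+\sum_{k,q}M_q(a_{-q}^\dagger+a_q)c_{k+q}^\dagger c_k .\tag{1}$$

Here $k$ includes the spin, and $\varepsilon_k$, $\omega_q>0$ and the real coupling $M_q$ are even functions. We consider $q\neq-q$ and usually drop the index $q$.

The induced interaction is written as $\sum V_{k,k',q}\,c_{k+q}^\dagger c_{k'-q}^\dagger c_{k'}c_k$. It depends on the energy transfers

$$x=\varepsilon_{k+q}-\varepsilon_k,\qquad y=\varepsilon_{k'}-\varepsilon_{k'-q}.$$

Real processes have $y=x$, and Cooper pairs have $y=-x$. The second-order result of [3] is

$$V^{LW}(x,y)=M^2\left[\frac{y-\omega}{(x-\omega)^2+(y-\omega)^2}-\frac{y+\omega}{(x+\omega)^2+(y+\omega)^2}\right].\tag{2}$$

For real processes this is Fröhlich's $\omega M^2/(x^2-\omega^2)$. For Cooper pairs it is $-\omega M^2/(x^2+\omega^2)$.

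Beyond second order, Lenz and Wegner included the dependence of $\omega$ on the flow parameter $l$. The resonant coupling then decays as $l^{-1/4}$, while the resonant $V$ grows as $\ln l$. Ragwitz and Wegner [5] calculated the phonon damping in this approach and found a non-Lorentzian line. Enss and Zwerger [6] integrated the same truncated equations numerically.

Mielke [7] applied the similarity renormalization of Głazek and Wilson [8] at second order and obtained $-M^2/(|x|+\omega)$ for Cooper pairs. His interaction is finite as long as a cutoff leaves part of the coupling in place. Fröhlich's pole returns for real processes when the cutoff is removed. The projector method of Hübsch and Becker [9] is also of second order.

For an oscillator in a harmonic bath, exact flow equations were found by Kehrein and Mielke [10] and developed by Stauber [11]. Their generator contains a singular bath-bath term, chosen so that no interaction is induced. It therefore gives no pairing interaction.

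## 3 The Flow Equations

### 3.1 The ring approximation

Let $\rho_{k,q}=c_{k+q}^\dagger c_k$, and let $n_k$ be the Fermi function. The commutator of the kinetic energy with $\rho_{k,q}$ is exactly $x\rho_{k,q}$. The ring, or random phase, approximation [12] sets

$$[\rho_{k,q}^\dagger,\rho_{k',q'}]=\delta_{kk'}\delta_{qq'}(n_k-n_{k+q}).\tag{3}$$

In the five-line flow equation for $M_{k,q}$ in [3], this keeps the first, fourth and fifth lines. Only the first line was used there. As in the non-perturbative part of [3], exchange terms and the renormalization of $\varepsilon_k$ are omitted.

In a finite system let $x_1,\dots,x_L$ be the distinct positive energy transfers at wave vector $q$. We call them levels and put

$$J_i=M^2\sum_{k:\,x=x_i}(n_k-n_{k+q}),\qquad b_{q,i}^\dagger=\frac{M}{\sqrt{J_i}}\sum_{k:\,x=x_i}\rho_{k,q}.\tag{4}$$

The $b_{q,i}$ are bosons. The transitions with transfer $-x_i$ add up to $\sqrt{J_i}\,b_{-q,i}/M$.

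We assume $J_i>0$, which holds at positive temperature. In terms of the $\rho_{k,q}$ the flow equations are polynomial in the weights. Transitions of zero weight are therefore covered by letting $J_i\to0$ in the final formulas.

Add $b_{q,0}=a_q$ and form the vectors $X_q=(b_q+b_{-q}^\dagger)/\sqrt2$ and $P_q=(b_q-b_{-q}^\dagger)/(i\sqrt2)$. Up to terms which commute with all the $b$,

$$H=\frac12\sum_q\left(P_q^\dagger AP_q+X_q^\dagger BX_q\right),\qquad A=\begin{pmatrix}\omega&0\\0&\hat x\end{pmatrix},\quad B=\begin{pmatrix}\omega&2h^T\\2h&\hat x\end{pmatrix},\tag{5}$$

where $\hat x=\mathrm{diag}(x_i)$ and $h_i=\sqrt{J_i}$. We write $e_0,\dots,e_L$ for the unit vectors.

The coupling is eliminated when $e_0$ is an eigenvector of both matrices with the same eigenvalue. Expressing the $b$ by the $\rho$ then gives

$$V(x_i,x_j)=\frac{M^2(A_{ij}+B_{ij}-2x_i\delta_{ij})}{4\sqrt{J_iJ_j}},\qquad V(x_i,-x_j)=\frac{M^2(B_{ij}-A_{ij})}{4\sqrt{J_iJ_j}},\tag{6}$$

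with $V(-x,-y)=V(x,y)=V(y,x)$.

We assume that the lattice is stable. This means $B>0$, or

$$4\sum_i J_i/x_i<\omega .\tag{7}$$

The equation for the normal frequencies,

$$\Omega^2=\omega^2+4\omega\sum_i\frac{x_iJ_i}{\Omega^2-x_i^2},\tag{8}$$

then has one positive root below all levels, one above them, and one in each gap between them. We fix any of these roots. It differs from every $x_i$, even if $\omega$ coincides with a level.

For a real matrix $G$, the generator $\eta=i\sum_qP_q^\dagger GX_q$ turns $dH/dl=[\eta,H]$ into

$$\frac{dA}{dl}=-GA-AG^T,\qquad \frac{dB}{dl}=G^TB+BG.\tag{9}$$

For constant $G$ the solution is $A\to T^{-1}A(T^{-1})^T$ and $B\to T^TBT$, with $T=e^{Gl}$.

Our $G$ is piecewise constant and has entries only in row and column zero. Thus $\eta$ contains only the operators used in [3], namely $a\rho$, $a^\dagger\rho$ and $a^\dagger a^\dagger-aa$.

### 3.2 The first stage

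Define

$$s_i=\frac{2\sqrt{J_i}}{\Omega+x_i},\qquad \omega_1=\omega-\sum_i(2\Omega+x_i)s_i^2,\qquad \gamma^2=\frac{2\omega\Omega}{\omega\omega_1+\Omega^2}.\tag{10}$$

Since $\omega_1=\omega-4\sum J_i/x_i+\Omega^2\sum s_i^2/x_i$, stability gives $\omega_1>0$. Hence we can take $\gamma>0$.

Let the flow run for unit time with $G=-se_0^T$, and then for unit time with $G=(\ln\gamma)\,e_0e_0^T$. The total transformation is $T=\left(\begin{smallmatrix}\gamma&0\\-\gamma s&1\end{smallmatrix}\right)$. Using $2h=(\Omega+\hat x)s$, we obtain

$$B'=\begin{pmatrix}\gamma^2\omega_1&\gamma\Omega s^T\\ \gamma\Omega s&\hat x\end{pmatrix},\qquad A'=\begin{pmatrix}\omega/\gamma^2&\omega s^T/\gamma\\ \omega s/\gamma&\hat x+\omega ss^T\end{pmatrix}.$$

Introduce

$$m=\gamma\Omega s,\qquad \kappa=\frac{\omega}{\gamma^2\Omega^2},\qquad \Delta_0=\gamma^2\omega_1-\Omega=\Omega-\frac1\kappa .$$

The last equality is the definition of $\gamma$. The entries of $A'-B'$ are $\kappa m_im_j$, $(\kappa\Omega-1)m_i=\kappa\Delta_0m_i$, and $\kappa\Omega^2-\Omega-\Delta_0=\kappa\Delta_0^2$. Therefore

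$$B'=\begin{pmatrix}\Omega+\Delta_0&m^T\\ m&\hat x\end{pmatrix},\qquad A'=B'+\kappa\,ww^T,\qquad w=(B'-\Omega)e_0=\begin{pmatrix}\Delta_0\\ m\end{pmatrix}.\tag{11}$$

The difference $A'-B'$ is positive and of rank one. This will make the pair interaction attractive.

Averaging the two expressions for $\Delta_0$ gives $\Delta_0=\frac12\gamma^2(\omega_1-\Omega^2/\omega)$. With the identity $2\Omega^2-(2\Omega+x)(\Omega-x)=x(\Omega+x)$ and Eq. (8), we find the sum rule

$$\Delta_0+\sum_i\frac{m_i^2}{\Omega-x_i}=\frac{\gamma^2}{2\omega}\left[\omega^2-\Omega^2+4\omega\sum_i\frac{x_iJ_i}{\Omega^2-x_i^2}\right]=0 .\tag{12}$$

### 3.3 The second stage

We now remove the levels one at a time, from the outside inwards, as in [7, 8]. Each step is a plane rotation. Isolating a known eigenvector by such a triangular construction is standard in numerical linear algebra [13], and successive rotations have been used to construct effective Hamiltonians [14]. What matters here is the order of the steps.

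Assign to each level the number

$$\tau_i=\begin{cases}\max(\Delta_0,0)+\sum_{x_j<x_i}m_j^2/(\Omega-x_j),&x_i<\Omega,\\[2pt] \max(-\Delta_0,0)+\sum_{x_j>x_i}m_j^2/(x_j-\Omega),&x_i>\Omega.\end{cases}\tag{13}$$

Relabel the levels so that $\tau_1\le\tau_2\le\dots$. With $u_i=m_i/(\Omega-x_i)$, put

$$\psi_i=e_0+\sum_{j\le i}u_je_j,\qquad N_i=|\psi_i|^2,\qquad \Delta_i=w\cdot\psi_i=\Delta_0+\sum_{j\le i}\frac{m_j^2}{\Omega-x_j}.\tag{14}$$

This order guarantees

$$(x_i-\Omega)\,\Delta_{i-1}\ge0 .\tag{15}$$

To see this, let $t_-$ and $t_+$ be the two expressions in (13), summed over the levels already removed below and above $\Omega$. Then $\Delta_{i-1}=t_--t_+$. Each of $t_\pm$ is the value of $\tau$ for the next level on its side. If a side is exhausted, its $t$ is the full sum, which by (12) is the same for both sides. The next level is thus always taken from the side with the smaller $t$, and this is (15).

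In step $i$ we use $G=\pm(e_ie_0^T-e_0e_i^T)$ to rotate by the angle $\arctan(u_i/\sqrt{N_{i-1}})$. By induction, column zero of the accumulated orthogonal matrix becomes $\psi_i/\sqrt{N_i}$. Column $i$ becomes

$$f_i=\zeta_i\Big(e_i+\frac{m_i}{d_i}\psi_{i-1}\Big),\qquad \zeta_i=\sqrt{N_{i-1}/N_i},\qquad d_i=(x_i-\Omega)N_{i-1},\tag{16}$$

and is not changed afterwards.

From (11) we have

$$(B'-\Omega)\psi_i=\Delta_ie_0+\sum_{j>i}m_je_j .\tag{17}$$

Since $\Delta_L=0$ by (12), it follows that $B'\psi_L=A'\psi_L=\Omega\psi_L$. After the last step the phonon is therefore decoupled and has energy $\Omega$.

To obtain the interaction, define

$$\phi_i=e_0\cdot f_i=\frac{\zeta_im_i}{d_i},\qquad v_i=w\cdot f_i=\zeta_im_i\theta_i,\qquad \theta_i=1+\frac{\Delta_{i-1}}{d_i}.\tag{18}$$

Inequality (15) says that $\theta_i\ge1$. Equations (16) and (17) give

$$(B'-\Omega)f_j=v_je_0+\frac{x_j-\Omega}{\zeta_j}\,e_j+(\text{a combination of }e_{j+1},\dots,e_L).$$

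The vector $f_i$ has no components beyond $e_i$. For $1\le i\le j$ the final matrices are therefore

$$B''_{ij}=x_i\delta_{ij}+\phi_iv_j,\qquad A''_{ij}=B''_{ij}+\kappa v_iv_j .\tag{19}$$

Inserting them into (6) yields our main result. *For every stable coupling the flow eliminates the electron-phonon interaction completely and induces*

$$V(x_i,-x_j)=-\,\omega M^2\,\frac{\zeta_i\zeta_j\,\theta_i\theta_j}{(\Omega+x_i)(\Omega+x_j)},\tag{20}$$

$$V(x_i,x_j)=\omega M^2\,\frac{\zeta_i\zeta_j\,\theta_j}{(\Omega+x_i)(\Omega+x_j)}\left(\theta_i+\frac{2}{\kappa d_i}\right),\qquad i\le j .\tag{21}$$

*The interaction is strictly attractive whenever the two energy transfers have opposite signs, and in particular for Cooper pairs.*

## 4 Comparison with Earlier Methods I: The Non-Degenerate Case

Consider a finite system in which no level equals $\omega$, and choose the root $\Omega$ which tends to $\omega$ as $M\to0$. Equation (8) then reproduces Fröhlich's shift of the phonon energy. The quantities $\gamma$, $\zeta_i$, $\theta_i$, $N_i$ and $\kappa\omega$ all tend to one. To order $M^2$,

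$$V(x_i,x_j)=\frac{\omega M^2}{(x_i-\omega)(x_j+\omega)}\quad(i\le j),\qquad V(x,-x)=-\frac{\omega M^2}{(\omega+|x|)^2}.\tag{22}$$

For real processes, $i=j$, this agrees with Fröhlich's result and with (2). For Cooper pairs on the Fermi surface it gives $-M^2/\omega$, as do [2, 3, 7]. Elsewhere the expressions differ. This is expected, since matrix elements off the energy shell depend on the transformation [3].

The new feature of (21) is that the resonant denominator $x_i-\omega$ is replaced by $d_i=(x_i-\Omega)N_{i-1}$. Here $1/N_{i-1}$ is the weight which the phonon of the first stage still has in the flowing phonon. We show next that this weight vanishes just fast enough to cancel the pole.

## 5 The Asymptotic Behavior

We now let the volume tend to infinity. We assume that the levels lie in $[0,D]$ and that $\sum_iJ_i\delta(x-x_i)$ converges weakly to a density $J(x)=M^2\nu(x)$. The function $J$ is to be Lipschitz continuous, positive on $(0,D)$ and zero elsewhere. Both the finite systems and the limit are assumed stable. For example, a parabolic band in three dimensions has such a density at zero temperature for $q<2k_F$.

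In the limit, Eq. (8) contains a principal value integral. The difference of its two sides is continuous in $\Omega$, negative at zero and positive for large $\Omega$, so a root exists. The degenerate case is $0<\Omega<D$, and we assume it from now on.

In each finite system we take the root in the gap containing $\Omega$, or in a gap bordering on it. These roots converge to $\Omega$, because the levels become dense. The numbers $\omega_1$, $\gamma$, $\kappa$ and $\Delta_0$ converge too, since (10) involves only continuous functions of $x_i$. Equation (12) holds in the limit as a principal value, with

$$m(x)^2=\frac{4\gamma^2\Omega^2J(x)}{(\Omega+x)^2}.$$

The sums (13) become a function $\tau(x)$. It is continuous and strictly monotonic on each side of $\Omega$, and it diverges at $\Omega$. When $\tau$ has reached the value $t$, the remaining levels fill a window $(x_-,x_+)$ around $\Omega$, and

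$$N(t)=1+\int_{\tau(x)<t}\frac{m(x)^2\,dx}{(x-\Omega)^2},\qquad \Delta(t)=\operatorname{sgn}(\Delta_0)\,\max(|\Delta_0|-t,0).\tag{23}$$

The second formula follows from $\Delta=t_--t_+$, with $t_\mp=\max(t,\pm\Delta_0)$.

For $x$ bounded away from $\Omega$, the finite sums involve only levels bounded away from $\Omega$. They therefore converge uniformly, and $\zeta_i\to1$. Equations (20) and (21) hold in the limit with $\zeta=1$ and

$$d(x)=(x-\Omega)\,N(\tau(x)),\qquad \theta(x)=1+\frac{\Delta(\tau(x))}{d(x)}.$$

The condition $i\le j$ becomes an ordering by $\tau$.

**Bounds on $d$ and $\theta$.** Write $\lambda_x=\big||x|-\Omega\big|$. Choose $r>0$ and $0<\mu\le r/2$ such that $m^2\ge\mu$ on $[\Omega-r,\Omega+r]\subset(0,D)$.

When a level $x$ with $\lambda_x\le r$ is removed, all levels further out on the same side are gone. Hence $N\ge1+\mu(1/\lambda_x-1/r)$. For $\lambda_x>r$ we use $N\ge1$. In both cases

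$$|d(x)|\ge\mu+\lambda_x/2 .\tag{24}$$

For $\lambda_x\le r$ we also have $\tau(x)\ge\mu\ln(r/\lambda_x)$. But $\theta\neq1$ requires $\tau<|\Delta_0|$, and thus $\lambda_x>re^{-|\Delta_0|/\mu}$. Since $|d|\ge\lambda_x$, it follows that

$$1\le\theta(x)\le1+\frac{|\Delta_0|}{r}\,e^{|\Delta_0|/\mu}.\tag{25}$$

**The shape of the window.** By (12), the principal value of $\int m^2dx/(\Omega-x)$ over the window equals $-\Delta(t)$. If $\Lambda$ is the Lipschitz constant of $m^2$, then

$$m(\Omega)^2\left|\ln\frac{\Omega-x_-}{x_+-\Omega}\right|\le|\Delta(t)|+\Lambda\,(x_+-x_-).\tag{26}$$

The window thus becomes symmetric as $t\to\infty$. If $\lambda$ is its half-width, (23) gives $N\sim2m(\Omega)^2/\lambda$. Consequently

$$d(x)\to\pm2m(\Omega)^2=\pm2\gamma^2J(\Omega)\qquad\text{as }x\to\Omega\pm0 .\tag{27}$$

**The late stage of the flow.** For $t\ge|\Delta_0|$ we have $\Delta(t)=0$. By (17) the phonon energy is then exactly $\Omega$. The coupling is $m(x)/\sqrt{N(t)}$ inside the window and zero outside.

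It decays as $\lambda^{1/2}$, which corresponds to the law $l^{-1/4}$ of [3] if one identifies $\lambda$ with $l^{-1/2}$. No drift of the phonon energy is needed for this decay. Since $N\to\infty$, the original phonon is transferred entirely to the particle-hole operators. Its spectral function is exactly that of the ring approximation, because no further truncation was made.

## 6 Comparison with Earlier Methods II: The Degenerate Case

### 6.1 The interaction is bounded

Insert (24), (25) and (27) into (20) and (21). *For every stable coupling, $V/M^2$ is a bounded function of the two energy transfers. For Cooper pairs,*

$$V_{k,-k,q}=-\,\frac{\omega_qM_q^2\;\theta(|x|)^2}{(\Omega_q+|x|)^2},\qquad x=\varepsilon_{k+q}-\varepsilon_k .\tag{28}$$

*At the resonance, where the interactions of [2] and [3] diverge,*

$$V(x,y)\to\frac{\omega M^2}{4\Omega^2}\pm\frac1{4\nu(\Omega)}\qquad(x,y\to\Omega).\tag{29}$$

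The sign is that of the detuning of whichever level is removed first. The second term does not contain the coupling explicitly, so it is beyond any finite order of perturbation theory.

If $\Delta_0\ge0$, Eqs. (13) and (23) give $\theta=1$ for all $|x|<\Omega$. This applies to the usual metallic situation, where $J\propto x$ up to energies far above $\omega$. In that wide-band limit, (12) gives

$$\Delta_0=4m(\Omega)^2\;\mathrm P\!\!\int_0^\infty\frac{t\,dt}{(1+t)^2(t-1)}=2m(\Omega)^2>0,$$

and (8) becomes $\Omega^2=\omega^2-4\omega\int J\,dx/x$. On the Fermi surface, (28) is then the statically screened phonon exchange $-\omega M^2/\Omega^2$, however strongly the phonon is softened.

Now let $J=g^2J_1$ with $J_1$ fixed, $0<\omega<D$ and $g\to0$. Then $\Omega=\omega+O(g^2)$ and $\gamma\to1$. The phonon line has the half-width

$$\Gamma=\pi\omega J(\Omega)/\Omega .$$

We can keep $r$ fixed and take $\mu$ of order $\Gamma$. Both $\Lambda$ and $\Delta_0$ are $O(g^2)$, so (25) gives $\theta=1+O(g^2)$ uniformly.

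By (26), the ratio of the two sides of the window is bounded independently of $g$. If $x$ is removed before $y$, then $x$ is an edge of a window containing $y$, and so $\lambda_y\le\mathrm{const}\cdot\lambda_x$. Together with (24) this gives

$$|V(x,y)|\le\frac{C\,M^2}{\max(\lambda_x,\lambda_y)+\Gamma},\tag{30}$$

with $C$ independent of $g$.

### 6.2 The width is optimal

Lenz and Wegner asked whether a best transformation exists. We can answer this for the width of the resonance, up to a constant factor.

Take any flow whose generator is quadratic in the $a$, $a^\dagger$ and $\rho$. Suppose that it decouples the phonons $\pm q$ in each finite system, leaving them with some common energy $\Omega'$.

Let $\alpha$ label the transitions at wave vector $q$. They have energies $x_\alpha$ and signed weights $J_\alpha=M^2(n_k-n_{k+q})$. Let $V_{\alpha\beta}$ be the induced coefficient of $\rho_\alpha\rho_\beta^\dagger$, symmetrized between $q$ and $-q$. Suppose that, with $C$ independent of $g$,

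$$|V_{\alpha\beta}-R_{\alpha\beta}|\le\frac{C\,M^2}{\sqrt{(\lambda_{x_\alpha}+\sigma)(\lambda_{x_\beta}+\sigma)}} .\tag{31}$$

The remainder $R$ allows for finite-size effects. We require that $\sum|R_{\alpha\beta}|^2|J_\alpha J_\beta|/M^4$ and $\sum|R_{\alpha\alpha}J_\alpha|/M^2$ vanish in the thermodynamic limit.

*Then $\sigma\le C'\Gamma$ for small $g$, where $C'$ depends only on $C$, $\omega$ and $J_1$.*

To prove this, note that $[H,\cdot\,]$ acts linearly on the span of $a_q^\dagger$, $a_{-q}$ and the $\rho_\alpha$. The flow changes this map by a similarity transformation, so its characteristic polynomial is conserved. Before the flow the polynomial is

$$\big[z^2-\omega^2-2\omega\Pi(z)\big]\prod_\alpha(z-x_\alpha),\qquad \Pi(z)=\sum_\alpha\frac{J_\alpha}{z-x_\alpha}.$$

After the flow, the electronic block is $x_\alpha\delta_{\alpha\beta}+2V_{\alpha\beta}J_\beta/M^2$. Hence

$$\det(1-K)=\frac{z^2-\omega^2-2\omega\Pi(z)}{z^2-\Omega'^2},\qquad K_{\alpha\beta}=\frac{2V_{\alpha\beta}}{M^2}\sqrt{\frac{J_\alpha}{z-x_\alpha}}\sqrt{\frac{J_\beta}{z-x_\beta}} .\tag{32}$$

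Put $z=\Omega+i\Gamma$, take the thermodynamic limit, and then let $g\to0$. Since $J_1$ is Lipschitz, $\Pi/g^2$ is uniformly continuous up to the real axis. By (8),

$$2\omega\Pi(z)=\Omega^2-\omega^2-2i\Omega\Gamma+o(\Gamma).$$

The numerator in (32) is therefore $4i\Omega\Gamma+o(\Gamma)$. The denominator is $\xi+2i\Omega\Gamma$ with $\xi$ real. Whatever the value of $\Omega'$,

$$|\det(1-K)-1|=\left|\frac{2i\Omega\Gamma-\xi+o(\Gamma)}{2i\Omega\Gamma+\xi}\right|\to1 .\tag{33}$$

On the other hand, (31) bounds both $|\operatorname{tr}K|$ and the Hilbert-Schmidt norm of $K$, in the thermodynamic limit, by

$$S=2C\int_{-D}^{D}\frac{J(|x|)\,dx}{|z-x|\,(\lambda_x+\sigma)}\le C_1\int_0^\infty\frac{dt}{\sqrt{1+t^2}\,(t+\sigma/\Gamma)}.\tag{34}$$

Here we used $|z-x|\ge(\lambda_x^2+\Gamma^2)^{1/2}$ and $J\le\mathrm{const}\cdot\Gamma$. The constant $C_1$ is independent of $g$.

If $S<1$, then $|\operatorname{tr}K^n|\le S^n$ for all $n\ge1$. The series for $\ln\det(1-K)$ gives $|\det(1-K)-1|\le S/(1-S)$. Thus (33) requires $S\ge\frac12-o(1)$. The last integral in (34) tends to zero as $\sigma/\Gamma\to\infty$, which proves the claim.

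It remains to check that our own transformation satisfies (31) with $\sigma=\Gamma$. Let $p$ be the last step before a level within $\epsilon$ of $\Omega$ is removed. In large systems the entries with $i,j\le p$ obey (30), with a larger constant, by the uniform convergence of Section 5.

We count all other entries as $R$. Orthonormality of the columns gives

$$\sum_i\phi_i^2\le1,\qquad \sum_iv_i^2\le|w|^2,\qquad \sum_{j>p}v_j^2=\frac{\Delta_p^2}{N_p}+\sum_{j>p}m_j^2 .$$

The last expression is $O(\epsilon)$ in the thermodynamic limit, by (23) and (26). By (19) and the Cauchy-Schwarz inequality, the two sums which measure $R$ are $O(\epsilon)$ and $O(\epsilon^{1/2})$. Letting $\epsilon$ decrease slowly with the volume completes the check.

## 7 Conclusions

Within the ring approximation, the electron-phonon coupling can be eliminated exactly, with the feedback of the induced interaction included. The first stage of the flow makes the pair terms negative and of rank one. The second stage removes the phonon without changing this property. The resulting interaction is explicit and attractive for Cooper pairs. The logarithmic divergence of [3] is replaced by the finite values (29), and at weak coupling the width of the resonance cannot be improved by more than a constant factor.

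The result has limitations. We have not estimated the exchange terms or the electron self-energy. The interaction has finite jumps, in particular where two levels change their order of removal. The bound holds for each $q$ with $J(\Omega)>0$, and it deteriorates as the phonon leaves the continuum and its damping vanishes.

Finally, the dependence of (28) on $x$ is an off-shell property, as it is in [3, 7, 9]. A calculation of the prefactor of the critical temperature which is independent of the transformation would also require the omitted terms.
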